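\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Err}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A staircase of giant components in the random graph process with forbidden triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the variant of the Erd\H os--R\'enyi process, proposed by Logan, Molloy and Pra\l at, in which no component may contain a member of a given family of forbidden sets. We show that forbidden triples produce an infinite sequence of phase transitions. For every family of $o(n/\log n)$ triples, one component ends with almost all $n$ vertices. Under a mild degree condition, $an/\log n$ triples give two giant components of explicit sizes, and $bn\log\log n/\log n$ triples give exactly $m$ giant components, each of size $(1+o(1))n/m$. Their number steps from $m$ to $m+1$ at $b=(m-1)m(m+1)(3m-2)/48$.
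\end{abstract}

\section{Introduction}

In the \emph{random graph process} of Erd\H os and R\'enyi~\cite{ER}, the pairs of $n$ vertices become edges in a uniformly random order. A giant component appears after about $n/2$ steps, and it remains the only one. A \emph{constrained} process offers the pairs in the same way but discards those that would destroy a prescribed property. Bounded degree~\cite{RW}, triangle-freeness~\cite{Boh} and planarity~\cite{GSST} are well-studied examples.

Logan, Molloy and Pra\l at~\cite{LMP} proposed a constraint on the components: none may contain a member of a given family of \emph{forbidden sets}. They asked how many edges this process accepts and what its final components look like. They treated the case where the forbidden sets are all pairs among $k$ special vertices, and located a phase transition at $k=n^{1/3}$ up to logarithmic factors. Addario-Berry and Barrett~\cite{AB} removed these factors: the largest component has size $n-o(n)$ if $k\ll n^{1/3}$, and $o(n)$ if $k\gg n^{1/3}$. We know of no earlier result for forbidden sets with more than two elements.

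\medskip

Here we answer both questions for arbitrary families of $O(n\log\log n/\log n)$ triples, under a degree condition and away from a discrete set of critical values. The answer depends only on the number of triples. As that number grows, the outcome changes from one giant component to two, then to three, and so on. Coexisting giants have been reported in the physics literature for rules that freeze components~\cite{BK} or cap their sizes~\cite{CD}, while Riordan and Warnke~\cite{RWa} ruled them out for Achlioptas processes. In our process nothing limits the size of a component, and some set of $n-o(n)$ vertices is always allowed.

\medskip

Section~\ref{sec:def} states the results, and Section~\ref{sec:mot} explains their meaning for combinatorial data fusion. Section~\ref{sec:rg} couples the process with the unconstrained one, and Section~\ref{sec:tools} develops three martingale estimates. The two theorems are proved in Sections~\ref{sec:one} and~\ref{sec:many}. Open problems are in Section~\ref{sec:end}.

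\section{Definitions and main results}\label{sec:def}

\subsection{The CDF-process}

Let $\F$ be a family of subsets of an $n$-element vertex set. The \emph{CDF-process} starts from the empty graph and examines all pairs in a uniformly random order. A pair is \emph{accepted} as an edge unless this would create a component containing a member of $\F$, in which case it is \emph{rejected}. Let $L_1\ge L_2\ge\cdots$ be the sizes of the final components and $M$ the final number of edges. The final components are cliques, so $M=\sum_i\binom{L_i}2$. The \emph{maximum degree} $\Delta$ of $\F$ is the largest number of members that contain one vertex.

\subsection{Asymptotics}

The family $\F$ depends on $n$, and all limits are taken as $n\to\infty$. An event holds \emph{a.a.s.}\ if its probability tends to one. We write $f\ll g$ for $f=o(g)$, $f\sim g$ for $f=(1+o(1))g$, and $[j]=\{1,\dots,j\}$. Logarithms are natural.

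\subsection{Results}

The first result needs no assumption on degrees.

\begin{theorem}\label{thm:one}
Let $\F$ be any family of sets of size at least three, with $h_r$ members of size $r$. If $h_3\log n+\sum_{r\ge4}rh_r=o(n)$, then a.a.s.\ $L_1\sim n$, and so $M\sim\binom n2$.
\end{theorem}

For fixed $r\ge4$ this is sharp, because $\delta n$ disjoint forbidden sets force every component to miss $\delta n$ vertices. Our main theorem shows that the logarithm for triples is also necessary, and describes what happens next. Put
\[
b_m=\frac14\sum_{i=1}^m i(i-1)^2=\frac{(m-1)m(m+1)(3m-2)}{48},
\]
so that $b_1=0$, $b_2=1/2$, $b_3=7/2$ and $b_4=25/2$.

\begin{theorem}\label{thm:main}
Let $\F$ be any family of $h$ triples with $\log\Delta=o(n/h)$. Then a.a.s.\ the following hold.
\begin{itemize}
\item[(a)] If $h\sim an/\log n$ for a constant $a>0$, then
\[
L_1\sim\frac{1+\rho}2\,n,\qquad L_2\sim\frac{1-\rho}2\,n,\qquad\text{where }\rho=\sqrt{\frac3{4e^{12a}-1}}.
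\]
Consequently $M\sim\frac{2e^{12a}+1}{4e^{12a}-1}\binom n2$.
\item[(b)] If $h\sim bn\log\log n/\log n$ for a constant $b\in(b_{m-1},b_m)$, where $m\ge2$, then
\[
L_1\sim L_2\sim\dots\sim L_m\sim\frac nm.
\]
Consequently $M\sim\frac1m\binom n2$. The same holds with $m=2$ if $n/\log n\ll h\ll n\log\log n/\log n$.
\end{itemize}
\end{theorem}

In part~(a) the degree condition says that $\Delta=n^{o(1)}$. In both parts it holds for disjoint triples, and a.a.s.\ for uniformly random ones.

\medskip

We first explain informally where the constants come from. Let $c=h/n$ and suppose that $(1+\eps)n/2$ pairs have been offered, where $n^{-1/3}\ll\eps\ll1$. The unconstrained giant has about $2\eps n$ vertices, and it grows by absorbing components of size about $\eps^{-2}$. Such a component completes a forbidden triple with the giant with probability of order $c$, \emph{whatever the value of $\eps$}. This small effect therefore accumulates over order $\log n$ scales. In the time $\tau=12c\log(\eps n^{1/3})$, which runs up to $4c\log n$, the shares $x_i$ of the unconstrained giant held by the large constrained components follow the replicator equation
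\begin{equation}\label{eq:rep}
\frac{dx_i}{d\tau}=x_i\big(\bar f-f(x_i)\big),\qquad f(x)=\frac{x^2}{1-x},\qquad \bar f=\sum_kx_kf(x_k).
\end{equation}
This equation makes the shares equal. When there are $m$ of them, the rare components rejected by all $m$ seed a new giant with share about $c^{m-1}$. That share grows at rate $f(1/m)=1/(m(m-1))$, so it needs time $m(m-1)^2\log(1/c)$ to catch up. Adding these delays gives $b_m$.

\section{Motivation}\label{sec:mot}

The \emph{combinatorial data fusion problem} of Darling, Harris, Phulara and Proos~\cite{DHPP} asks for a heaviest subgraph of a weighted graph in which no component contains a forbidden set. Forbidden pairs give the multicut problem, so the larger forbidden sets are what distinguishes data fusion. Triples arise in~\cite{DHPP} as three sightings of a traveller that are pairwise compatible with a speed limit but not jointly compatible.

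The natural greedy algorithm inserts edges in order of decreasing weight whenever it can. On a complete graph with unit weights and random tie-breaking, it is the CDF-process. In our theorems $|\F|=o(n)$, so isolating one vertex of each forbidden set shows that the optimum keeps $(1-o(1))\binom n2$ edges. Thus $M/\binom n2$ is asymptotically the approximation ratio. Theorem~\ref{thm:one} gives a guarantee valid for all families of a given size. Theorem~\ref{thm:main} shows that beyond it the ratio slides from $1$ to $1/2$, and then drops through $1/3,1/4,\dots$ at sharp thresholds.

\section{The random graph process and its properties}\label{sec:rg}

\subsection{The coupling}

Let every pair ring at rate $1/n$, and let $G_t$ be the graph of pairs that have rung by time $t$. Offering pairs as they ring gives the CDF-process, since repeated offers change nothing. By symmetry, we may place $\F$ on the vertices through a uniformly random labelling $\pi$, independent of the rings.

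Components of the constrained graph are called \emph{clusters}, and we follow a cluster through its mergers. Two clusters are \emph{rivals} if $G_t$ has an edge between them. That edge was rejected, so rivals never merge. A ring between two distinct clusters that are not yet rivals is a \emph{meeting}.

For $t>1$ write
\[
t=1+\eps,\qquad \lambda=\eps^3n=e^{3s}.
\]
From now on, times and rates refer to $s$. Let $s_0$ be the time at which $\lambda=(\log n)^{1/4}$. Let $\Gamma$ be the largest component of $G_t$, put $g=|\Gamma|$, and call the other components \emph{pieces}. For a vertex set $X$ put
\[
w_X=|X|/g,\qquad y_X=\eps g|X|/n.
\]
We call $w_X$ the \emph{weight} of $X$. Pairs between disjoint sets $X$ and $Y$ ring at total rate $y_Xw_Y$.

\subsection{Components of $G_t$}

The following facts are classical; see \cite{Bol,Luc} and \cite{JLR}.

\begin{lemma}\label{lem:er}
A.a.s.\ the following hold simultaneously for all $s\ge s_0$. Every piece has at most one cycle and at most $n^{2/3}$ vertices, and $g\le3\eps n$. While $\eps\le1/\log n$, we have $g=(2+o(1))\eps n$ uniformly, and every piece has $O(\eps^{-2}\log n)$ vertices. The graph is connected when $t=2\log n$.
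\end{lemma}

We stop the process if this fails, and so assume it in all expectations. In particular $\Gamma$ only grows, and $y_X\sim4\lambda w_X$ while $\eps\le1/\log n$. Put $\kappa=\eps^3n^{-1}\sum_P|P|^3$, summed over the components of $G_t$ with at most one cycle and at most $n^{2/3}$ vertices.

\begin{lemma}\label{lem:kappa}
Uniformly for $s\ge s_0$ and $t\le2\log n$, we have $\E\kappa=O(1)$. If also $\eps\le1/\log n$, then $\E|\kappa-1|=o(1)$, and with probability $1-O(1/\lambda)$ there are $\Omega(\lambda)$ tree components with size in $[\eps^{-2},2\eps^{-2}]$.
\end{lemma}

\begin{proof}
With $p=1-e^{-t/n}$, the number $N_k$ of tree components of size $k$ has mean
\[
\binom nk k^{k-2}p^{k-1}(1-p)^{k(n-k)+\binom k2-k+1}.
\]
For $k\le n^{2/3}$ this is $O(nk^{-5/2}e^{-k\min\{\eps,\eps^2\}/5})$. For unicyclic components there is a further factor $O(tk^{3/2}/n)$. Summing gives $\E\kappa=O(1)$.

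Let $\eps\le1/\log n$. If $k,l=\Theta(\eps^{-2})$, then $\E N_k\sim n(2\pi)^{-1/2}k^{-5/2}e^{-k\eps^2/2}$. The expected number of ordered pairs of distinct tree components of sizes $k,l$ is at most $e^{\eps kl/n}\E N_k\E N_l=(1+O(1/\lambda))\E N_k\E N_l$. Chebyshev's inequality gives the last claim. It also shows that the contribution to $\kappa$ from trees with $\delta\le k\eps^2\le1/\delta$ is concentrated. Since $\int_0^\infty(x/2\pi)^{1/2}e^{-x/2}dx=1$, letting $\delta\to0$ gives $\E|\kappa-1|=o(1)$.
\end{proof}

\subsection{Exposing the forbidden triples}

Except in Lemma~\ref{lem:urn} and Section~\ref{sec:one}, we now assume the hypotheses of Theorem~\ref{thm:main}. Put
\[
c=h/n,\qquad \omega=\log(1/c)\sim\log\log n,\qquad T=\omega^2 .
\]
Then $c\log n=O(\omega)$. A quantity is \emph{negligible} if it is $O(c^D)$, where the constant $D$ may be taken as large as we please. Let $s_1$ be the time at which $\lambda=c^{-1/2}$, and $s_*$ the time at which $\eps=e^{-T}\Delta^{-2}$. Thus $\Delta^2\eps$ is negligible up to $s_*$, and $12cs_*=4c\log n-o(1)$.

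At a meeting of $A$ and $B$, we test one at a time the triples in $A\cup B$ that intersect both clusters, until a forbidden one is found. That triple is called a \emph{witness}. Its vertices become \emph{exposed}, and their labels are revealed. We test the \emph{regular} triples, those with no exposed vertex, first. A rejection is \emph{regular} or \emph{irregular} according to its witness. No triple is tested twice, since afterwards it lies in one cluster or in two rivals. The \emph{history} consists of the rings, the test results and the revealed labels.

\begin{lemma}\label{lem:count}
A.a.s.\ there is no rejection before $s_1$, and the following hold throughout $[s_1,s_*]$.
\begin{itemize}
\item[(a)] Every piece is a cluster.
\item[(b)] There are at most $\lambda\log^2n$ witnesses.
\item[(c)] At most $\Delta^2\eps\lambda\log^2n$ pairs of witnesses intersect a common forbidden triple.
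\end{itemize}
\end{lemma}

\begin{proof}
Let $P_1,P_2,\dots$ be the pieces that join $\Gamma$ after $s_0$. Every piece is contained in one of them. We have $\E\sum|P_i|^2\le\int3\eps n\cdot\eps^{-3}\E\kappa\,dt=o(n^{4/3})$. So the expected number of forbidden triples inside some $P_i$ is at most $hn^{-3}n^{2/3}\E\sum|P_i|^2=o(1)$. This gives~(a), and shows that all witnesses lie in $\Gamma$.

The expected number of forbidden triples in $\Gamma$ is $O(c\lambda)$, which is $o(1)$ at $s_1$. At most $9h\Delta^2$ pairs of forbidden triples intersect a common one, and each pair lies in $\Gamma$ with probability $O(\eps^4)$. Markov's inequality at integer times gives (b) and~(c).
\end{proof}

These statements are visible in the history, and we also stop if they fail. By~(b), $\Gamma$ consists of at most $1+\lambda\log^2n$ clusters, and the exposed vertices have negligible weight.

\begin{lemma}\label{lem:switch}
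During $[s_0,s_*]$, given the history, each regular test finds a forbidden triple with probability $6cn^{-2}$, up to a negligible relative error.
\end{lemma}

\begin{proof}
We use switchings. Given the history, $\pi$ is uniform among the labellings that have the revealed labels and in which no triple tested negative is forbidden. Every tested triple lies in a component of $G_t$, and these have size $O(\eps n)$.

Call two labels \emph{adjacent} if they lie in a common member of $\F$. Say that an unexposed vertex $v'$ is \emph{far} from an unexposed vertex $v$ if they lie in different components, and the label of each is adjacent to no label in the component of the other. All but $O(\Delta\eps n)$ vertices are far from $v$, and exchanging the labels of far vertices respects the history. Hence $v$ has any given label with probability at most
\begin{equation}\label{eq:atom}
(1+O(\Delta\eps))/n .
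\end{equation}
This remains true after revealing two more labels, which gives the upper bound.

Let $v_1,v_2,v_3$ be the triple under test. In every admissible labelling there are $6h-O(\Delta^2\eps n)$ ordered forbidden triples $(v_1',v_2',v_3')$ with each $v_i'$ far from $v_i$. Exchange the labels of $v_i$ and $v_i'$ for $i=1,2,3$. A triple within a component that has both a changed and an unchanged vertex is not forbidden afterwards. A triple within a component with three changed vertices is $\{v_1,v_2,v_3\}$ or $\{v'_1,v'_2,v'_3\}$, and neither has tested negative. So we obtain an admissible labelling in which the tested triple is forbidden. Each is obtained at most $n^3$ times, which gives the lower bound.
\end{proof}

Let $p(A,B)$ be the conditional probability of a regular rejection when $A$ and $B$ meet. If they have $k$ and $l$ unexposed vertices, there are $kl(k+l-2)/2$ regular triples. Therefore
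\begin{equation}\label{eq:pup}
p(A,B)\le7c\,y_Bw_A(w_A+w_B).
\end{equation}
Suppose that $w_A\ge c^{O(1)}$ and $|B|\le|A|$. Then also
\begin{align}
p(A,B)&=\Omega\big(\min\{1,cy_Bw_A^2\}\big)&&\text{if at most half of $B$ is exposed},\label{eq:plow}\\
p(A,B)&=\frac{3cg}{\eps n}\,y_Bw_A^2\big(1+O(c+cy_B+w_B/w_A)\big)&&\text{if $B$ is a piece}.\label{eq:pex}
\end{align}

The \emph{drift} of a quantity means its expected rate of change, computed as if every meeting that passes its regular tests were accepted. Each irregular rejection then requires a correction. The number of irregular rejections is bounded by Lemma~\ref{lem:count}(c). So there are none before time $3T$, and corrections of size $c^{-O(1)}/\lambda$ each have a negligible sum. All corrections needed below have this size.

\section{Concentration tools}\label{sec:tools}

\subsection{Proportional growth}

A piece attaches to a uniformly random vertex of $\Gamma$, so without rejections weights are martingales. This is the rich-get-richer idea of~\cite{LMP}. Our first lemma bounds the cost of the rejections.

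\begin{lemma}\label{lem:urn}
Let $\F$ be any family of sets of size at least three. Let $s'\ge s_0$ be a time with $\eps(s')\le1/2$ and $h_3\log(1/\eps(s'))+\sum_{r\ge4}rh_r=o(n)$. If a cluster $A\subseteq\Gamma$ of weight $x$ is chosen at time $s'$, then a.a.s.\ its final size is at least $(x-o(1))n$.
\end{lemma}

\begin{proof}
Let $P_1,P_2,\dots$ be the pieces that join $\Gamma$ after $s'$, and let $g_i$ be the size of $\Gamma$ just after $P_i$ joins. Call $P_i$ \emph{bad} if at that moment $\Gamma$ contains a forbidden set intersecting $P_i$. Given the rings, this has probability at most $\sum_rrh_r(|P_i|/n)(g_i/n)^{r-1}$. Put $\beta=\sum_{P_i\text{ bad}}|P_i|/g_i$. By Lemma~\ref{lem:kappa},
\[
\E\beta\le\sum_r\frac{rh_r}n\int_{\eps(s')}^{\infty}O(\eps^{-3})\min\{1,4\eps\}^{r-1}\,d\eps=o(1).
\]
Start with $X=A$, and add $P_i$ to $X$ if it is not bad and attaches to $X$. Such a piece is a single cluster and its edge is accepted. So $X$ stays within the cluster of $A$.

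Condition on the process up to $s'$, on $\pi$, and on the sets $P_i$. The attachment vertices remain independent and uniform. Step $i$ changes $w_X$ by at most $|P_i|/g_i$, and has mean zero unless $P_i$ is bad. Since $\sum|P_i|^2/g_i^2\le n^{2/3}/g(s')=o(1)$, Chebyshev's inequality shows that a.a.s.\ $w_X$ ends above $x-\beta-o(1)$.
\end{proof}

\subsection{Small weights persist}

Let $X\subseteq\Gamma$ be a union of clusters, empty before a time $s'\ge s_1$. On the basis of the history we may insert clusters into $X$ and delete clusters from it. Otherwise $X$ grows as its clusters do. Let $I^+$ and $I^-$ be the total weights inserted and deleted so far, each measured at the moment of the operation.

\begin{lemma}\label{lem:persist}
Let $c^{O(1)}\le v\le1$. With probability $1-O\big(v^2\omega+c+1/(\lambda(s')v)\big)$,
\[
w_X\ge\min\{I^+,v\}-I^--v/4\qquad\text{throughout }[s',s_*].
\]
\end{lemma}

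\begin{proof}
Put $Y=(\min\{I^+,v\}-I^--w_X)_+\le v$. Insertions, deletions and mergers inside $\Gamma$ do not increase $Y$. Irregularly rejected pieces have negligible total weight, and we treat them as accepted and then deleted.

A piece $P$ joins $\Gamma$ at rate $y_P$, and attaches to $X$ with probability $w_X$. If it were always accepted, the change in $w_X$ would have mean zero and variance at most $w_Xw_P^2$. Since $w_P\le\lambda^{-1/3}$, one step cannot halve $w_X$, so $Y$ can increase only if $w_X\le2v$. By~\eqref{eq:pup} and $\sum_Pw_Py_P^2\sim2\kappa$, the drift of $Y^2$ is at most
\[
\sum_Py_P\Big(w_Xw_P^2+2vw_P\cdot7cy_Pw_X^2(w_X+w_P)\Big)
=O(\kappa)\big(v/\lambda+cv^4+cv^3\lambda^{-1/3}\big).
\]
Integrate, use $\E\kappa=O(1)$, and apply the maximal inequality at level $(v/5)^2$.
\end{proof}

\subsection{A large cluster keeps its non-rivals small}

Fix a time $s'$, corresponding to $t=t'$, and a cluster $A\subseteq\Gamma$ that has $n_0$ vertices at that time. Let $\B$ be the evolving family of clusters other than $A$ that are not rivals of $A$. It includes the pieces. Let $\psi(x)=(1+x/d)^d-1$ for a positive integer $d$, or $\psi(x)=e^x-1$ for $d=\infty$. For $\delta>0$ put
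\[
z=\frac{\delta n_0(t-t')}n,\qquad \psi_B=\psi(z|B|),\qquad \Psi=\delta n_0+\sum_{B\in\B}|B|\psi_B,\qquad V=\frac{\Psi^{1/4}}{|A|}.
\]
The next lemma says that the members of $\B$ cannot coagulate unless $A$ grows too.

\begin{lemma}\label{lem:pot}
The drift of $V$ is at most $V$ as long as $\Psi\le n_0/2$ and
\begin{equation}\label{eq:side}
\max_{B\in\B}|B|\le|A|,\qquad \sum_{B\in\B:\ p(A,B)>1/2}w_By_B\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We bound each relative jump of $V$ from above by a number $J$. Since $1+\psi$ is submultiplicative, for a merger of $B,B'\in\B$ we can take
\[
J=\frac{|B|(1+\psi_B)\psi_{B'}+|B'|(1+\psi_{B'})\psi_B}{4\Psi}.
\]
Note that $\psi'\le1+\psi$ and $\eps|B|^2/n=w_By_B$. So these mergers and the growth of $z$ together contribute at most $\frac14\sum_Bw_By_B(1+\psi_B)$ to the relative drift.

When $A$ meets $B$, the cluster $B$ leaves $\B$ whatever the outcome. As $|B|\le|A|$, we can take
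\[
J=-\frac{|B|\psi_B}{8\Psi}-\mathbf 1_{\{\text{accepted}\}}\frac{|B|}{2|A|}.
\]
Other events only remove members of $\B$, and for them we take $J=0$. As $|A|\ge2\Psi$, the total is at most
\[
\sum_{B\in\B}w_By_B\Big(\frac{1+\psi_B}4-\frac{\psi_B}4-\frac{1-p(A,B)}2\Big)\le1 .\qedhere
\]
\end{proof}

\section{One giant takes almost everything: $h\ll n/\log n$}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
At time $s_0$ the expected number of forbidden sets inside $\Gamma$ is at most
\[
\sum_rh_r(3\eps)^r\le 27h_3(\log n)^{1/4}/n+81n\eps^4=o(1).
\]
So a.a.s.\ $\Gamma$ is then a single cluster, of weight $1$. Apply Lemma~\ref{lem:urn} with $s'=s_0$.
\end{proof}

\section{Giants are born one after another: $h=\Omega(n/\log n)$}\label{sec:many}

A cluster that ends as a giant starts with a tiny weight, which is later amplified by a power of $1/c$. We must therefore follow each future giant from its birth. We do this by induction, losing only factors $c^{o(1)}$.

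\subsection{Leaders and their predicted weights}

For $s\ge1$ define $\xi_1=1$, $\xi_2=\min\{1,cs\}$, $\Phi_j=\prod_{i<j}(c\xi_i)$ and
\[
\xi_{j+1}=\min\Big\{1,\ s\,\Phi_{j+1}\exp\Big(\frac{12c(s-\sigma_j)_+}{j(j-1)}\Big)\Big\}\qquad(j\ge2),
\]
where $\sigma_j$ is the first time at which $\xi_j=1$. Here $\xi_j$ predicts the weight of the $j$th giant, and $\Phi_j$ the rate at which it is seeded. Put $\zeta_j=c^{2^{j-1}-1}$, so that $\zeta_{j+1}=c\zeta_j^2$. Induction on $j$ shows that $\xi_j$ is nondecreasing, that $(\log\xi_j)'=O(c+1/s)$, and that
\begin{gather}
\zeta_j\le\Phi_j\le\xi_j,\qquad \xi_{j+1}\le\xi_j,\qquad \xi_j=\zeta_jc^{o(1)}\ \text{ for }s\le3T,\label{eq:xi1}\\
\xi_{j+1}\le c^{j-1-o(1)}\xi_j\ \text{ for }s\le\sigma_j,\qquad 12c\,\sigma_{j+1}\sim4b_j\omega\qquad(j\ge2).\label{eq:xi2}
\end{gather}
The \emph{grid} is the sequence of times that starts at $T$ and steps from $s$ to $s+\min\{s,1/c\}$. It has $O(\omega)$ points before $s_*$. Between consecutive points each $\xi_j$ changes by a bounded factor.

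For $j\ge2$ let $s_j$ be the time at which $\lambda=\zeta_j^{-5/2}$. For every $j\ge1$ we have $s_j=O(\omega)$ and
\begin{equation}\label{eq:room}
\lambda\xi_j^2\ge c^{-1/2}\qquad\text{for }s\ge s_j.
\end{equation}
The \emph{leader} $A_j$ is the largest cluster other than $A_1,\dots,A_{j-1}$ at time $s_j$, with ties going to the cluster that reached that size first. Let $U_j$ be the union of the clusters that are rivals of all of $A_1,\dots,A_j$, and let $U_0=\Gamma$. These vertex sets only grow. Write $x_j$ and $u_j$ for the weights of $A_j$ and $U_j$.

\begin{proposition}\label{prop}
Fix $j\ge1$ and $\eta>0$, and put $K=c^{-\eta}$. Then a.a.s.\ the following hold.
\begin{itemize}
\item[(a)] Throughout $[s_j-1,s_j]$, no two clusters other than $A_1,\dots,A_{j-1}$ are rivals. The largest of them lies in $U_{j-1}$ and has weight in $[\xi_j/K,K\xi_j]$.
\item[(b)] Throughout $[s_j,s_*]$, we have $\xi_j/K\le u_{j-1}\le K\xi_j$.
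\item[(c)] Throughout $[s_j,s_*]$, we have $x_j\ge\xi_j/K$.
\end{itemize}
\end{proposition}

Parts (a) and (b) hold for $j=1$ by Lemma~\ref{lem:count}. Fix $j$, and assume, for every $\eta$, that (a) and (b) hold up to $j$ and that (c) holds below $j$. We prove (c) for $j$, and (a) and (b) for $j+1$. The lemmas below are part of this induction. Note that the leaders are pairwise rivals by~(a), and that $x_i\le u_{i-1}$.

Write $X\lesssim Y$ if $X\le K^CY$ for a constant $C$ that depends only on $j$, and not on $\eta$. We may take $\eta$ small. Put $\theta=c^{\sqrt\eta}$, so that $K^C\theta$ and $K^Cc^{1/4}$ are at most $1/K$ for each constant $C$ that occurs. Write $U=U_j$ and $u=u_j$. A cluster is \emph{transient} if it is not one of $A_1,\dots,A_j$ and does not lie in $U$. Pieces are transient.

Let $s^\dagger$ be the time at which $\xi_{j+1}=\theta^3$, or $s_*$ if that is earlier. Up to $s^\dagger$ we have $\xi_{j+1}\le\theta^3\xi_j$. We run the process from $s_j$ to $s^\dagger$, but stop at the first failure of any of the conditions
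\begin{itemize}
\item[(S1)] $\xi_i/K\le x_i\le K\xi_i$ for all $i\le j$;
\item[(S2)] $u\le\theta\xi_j$;
\item[(S3)] no two transient clusters are rivals.
\end{itemize}
We also stop if a bound already shown to hold a.a.s.\ fails. The estimates below concern the stopped process. They hold up to and including the stopping time, since drifts are computed only before it. We will see that a.a.s.\ none of (S1)--(S3) fails.

\subsection{Transient clusters}

\begin{lemma}\label{lem:size}
A.a.s., for each $i\le j$ and from time $s_i$ on, the clusters $B\ne A_i$ that are not rivals of $A_i$ satisfy
\[
y_B\le c^{-O(1)},\qquad \sum_Bw_By_B\le K^{13},
\]
and those with $y_B>K^{14}/\xi_i$ have negligible total weight.
\end{lemma}

By~\eqref{eq:room}, the second bound gives
\begin{equation}\label{eq:w}
w_B\lesssim\lambda^{-1/2},\qquad w_B/x_i\lesssim c^{1/4}.
\end{equation}
By the first bound, clusters with $y_B>K^{14}/\xi_i$ contribute negligibly to all the rates below. After the proof we will ignore them.

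\begin{proof}
Apply Lemma~\ref{lem:pot} to $A=A_i$ on the overlapping windows $[s',s'+2]$, for $s'=s_i-1,s_i,s_i+1,\dots$. We use two choices of parameters: $d=\infty$ with $\delta=c^{10}$, and a large fixed $d$ with $\delta=K^{-12}$. Stop when, in any window and for either choice, $\Psi$ first exceeds $n_0/2$.

Let $x$ be the weight of $A$ at time $s'$. In the second half of the window, $z|B|=\Theta(\delta xy_B)$. If $\Psi\le n_0/2$, the first choice gives $z|B|\le\log(n+1)$, and so $y_B\le c^{-O(1)}$. The second gives $\sum w_B\psi_B\le x$. Hence $\sum w_By_B=O(K^{12})$, and the clusters with $y_B>K^{14}/\xi_i$ have total weight $O(K^{-d})$. So it suffices to show that a.a.s.\ we never stop in this way.

Before we stop, these bounds hold at all times from $s_i$ on. With \eqref{eq:pup} and~\eqref{eq:w}, they imply~\eqref{eq:side}. During $[s_i-1,s_i]$ we let $A$ be the currently largest cluster other than $A_1,\dots,A_{i-1}$. Then \eqref{eq:side} holds because $p(A,B)\lesssim c\lambda\xi_i^3\lesssim c^{1/2}$. If a merger produces a cluster larger than $A$, the two have the same rivals by Proposition~\ref{prop}(a), and exchanging their roles lowers $V$. So Lemma~\ref{lem:pot} applies in every window.

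Within a window $|A|=O(K^2n_0)$. By the maximal inequality, $\Psi$ exceeds $n_0/2$ with probability $O(\delta^{1/4}K^2)$. For the first choice of parameters, this sums to $o(1)$ over all $O(\log n)$ windows. For the second, it sums to $O(T/K)=o(1)$ over the windows with $s'\le T$.

Consider the second choice in a window with $s'>T$. Each $J$ in the proof of Lemma~\ref{lem:pot} has $|J|\le c^{-O(1)}/\lambda$, and $\sum|J|$ grows at expected rate $c^{-O(1)}$. So the martingale part of $\sum J$ has variance at most $c^{-O(1)}/\lambda(s')$. Outside an event of probability $c^{-O(1)}/\lambda(s')$, therefore, $\log V$ rises by at most $3$ in the window. Then $\Psi=O(\delta n_0K^8)<n_0/2$. These probabilities have a negligible sum.
\end{proof}

\begin{lemma}\label{lem:norival}
A.a.s.\ condition (S3) does not fail.
\end{lemma}

\begin{proof}
By \eqref{eq:pup} and~\eqref{eq:w}, regular rejections between transient clusters occur at rate at most
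\begin{equation}\label{eq:rate}
7c\sum_{B,B'}(w_By_B)(w_{B'}y_{B'})(w_B+w_{B'})\lesssim c\lambda^{-1/2},
\end{equation}
whose integral is $o(1)$.

An irregular rejection requires an exposed vertex $v$ in one cluster $B$, and a vertex $v'$ with an adjacent label in the other cluster $B'$. There are $c^{-O(1)}\Delta\lambda$ choices of $v$ and of that label. For each, the two clusters meet at rate $y_Bw_{B'}\le c^{-O(1)}w_{B'}$.

If $v'$ is unexposed, then by~\eqref{eq:atom} the conditional mean of $w_{B'}\mathbf 1_{\{B'\text{ transient}\}}$ is at most $\frac2n\sum_{B'}|B'|w_{B'}\lesssim\eps/\lambda$. If $v'$ is exposed, then $v$ and $v'$ lie in different witnesses, since $B$ and $B'$ are not rivals. Lemma~\ref{lem:count}(c) leaves $c^{-O(1)}\Delta^2\eps\lambda$ such choices, and $w_{B'}\le c^{-O(1)}/\lambda$. The total rate is $c^{-O(1)}\Delta^2\eps$, which is negligible.
\end{proof}

The \emph{type} of a transient cluster is the set $S\subseteq[j+1]$ that contains $i\le j$ if the cluster is a rival of $A_i$, and contains $j+1$ if it is a rival of some cluster in $U$. By (S3), the clusters of empty type are exactly the pieces. Leaders never merge with each other or with clusters of $U$. So the type of a cluster changes only at its own meetings.

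Let $r_S$ be the total weight of the transient clusters of type $S$, and let $\chi_S$ be the sum of $w_By_B$ over them. Put $\alpha_i=\xi_i$ for $i\le j$, and $\alpha_{j+1}=\theta\xi_j$. The \emph{level} $\ell=\ell(S)$ is the least element of $[j]\setminus S$, or $j+1$ if there is none. Define
\[
R_S=\prod_{i\in S}c\,\alpha_i\min\{1,\alpha_i/\alpha_\ell\}.
\]
Say that weight of type $S$ is \emph{created} when a transient cluster acquires that type by being rejected, or when two transient clusters whose types are proper subsets of $S$ merge into one of type $S$. If $S\supseteq[j]$, the created weight enters $U$.

We will use one more observation. A transient cluster $B$ changes type, or stops being transient, only when it meets a cluster of $\Gamma$. This happens at rate at most $y_B$, and changes the weights $x_i$, $u$ and $r_S$ $(S\ne\emptyset)$ by $O(w_B)$. So their quadratic variations grow at rate $O(\sum y_Bw_B^2)\le c^{-O(1)}/\lambda$. Doob's inequality gives the following.
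\begin{quote}
$(\ast)$ A.a.s., after time $T$, a function of these weights whose first two derivatives are at most $c^{-O(1)}$ follows its first-order drift, with a negligible total error.
\end{quote}

\begin{lemma}\label{lem:type}
A.a.s.\ every nonempty transient type $S$ has $r_S\lesssim R_S$ and $\chi_S\lesssim R_S/\alpha_{\ell(S)}$. Moreover, weight is created in $U$ at rate $\lesssim\Phi_{j+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:size}, the bound on $\chi_S$ follows from that on $r_S$, and it also holds for $S=\emptyset$. We use induction on $|S|$. We first show that type $S$ is created at rate $\lesssim R_S$. For $S\supseteq[j]$ this gives the last claim.

Suppose that a cluster $B$ of type $S'=S\setminus\{i\}$ and level $\ell'$ acquires $i$ by a rejection. Then $i\ge\ell'$ and $y_B(\alpha_i+w_B)\lesssim1$. By~\eqref{eq:pup}, weight is created in this way at rate
\[
\lesssim c\alpha_i^2\chi_{S'}\lesssim R_{S'}\,c\alpha_i\,\frac{\alpha_i}{\alpha_{\ell'}}\le R_S .
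\]
Now take types $S',S''\subsetneq S$ with union $S$ and levels $\ell'\ge\ell''$. Their mergers create weight at rate at most
\[
\chi_{S'}r_{S''}+\chi_{S''}r_{S'}\lesssim R_{S'}R_{S''}/\alpha_{\ell'}.
\]
The indices below $\ell''$ occur in both products, and their second copies contribute $\Phi_{\ell''}\le\alpha_{\ell''}$. Choose $i\in S''\setminus S'$, so that $i\ge\ell'$. Its factor in $R_{S''}$, multiplied by $\alpha_{\ell''}/\alpha_{\ell'}$, is $c\alpha_i^2/\alpha_{\ell'}$. This is at most its factor in $R_S$. Every other factor is at most its counterpart in $R_S$, because $\ell(S)\ge\ell'$. So this rate is also $\lesssim R_S$.

Apart from creation, clusters of type $S$ gain vertices by absorbing clusters of smaller type. These are not rivals of $A_\ell$, where $\ell=\ell(S)$, so $A_\ell$ absorbs them too. Put $Z=r_S/x_\ell$, which does not depend on $g$. The two effects of a non-rival $B$ of $A_\ell$ add at most
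\[
Zw_By_B\Big(1-(1-p(A_\ell,B))\frac{x_\ell}{x_\ell+w_B}\Big)\le Zw_By_B\Big(p(A_\ell,B)+\frac{w_B}{x_\ell}\Big)
\]
to the drift of $Z$. Hence that drift is at most
\begin{equation}\label{eq:Z}
e_\ell Z+K^CR_S/\xi_\ell,\qquad\text{where } e_\ell\lesssim c\xi_\ell+\lambda^{-1/2}/\xi_\ell .
\end{equation}
By~\eqref{eq:room}, the integral of $e_\ell$ over a period of length $3T$ is $o(1)$.

At time $s_j$ only types $S\subseteq[j-1]$ occur, by Proposition~\ref{prop}(a). They satisfy $r_S\lesssim R_S$. For $S=[j-1]$ this follows from Proposition~\ref{prop}(b) and~\eqref{eq:xi1}. For smaller $S$ it follows from the present lemma for $j-1$. The maximal inequality and~\eqref{eq:Z} now give $r_S\lesssim R_S$ on $[s_j,3T]$, with probability $1-O(1/K)$.

For later times we restart on each interval $[kT,(k+2)T]$, $k\ge1$. Call a cluster \emph{young} if it is disjoint from $\Gamma(kT)$, and \emph{old} otherwise. The young part of $Z$ starts at zero, and both \eqref{eq:Z} and $(\ast)$ apply to it. So it stays $\lesssim R_S/\xi_\ell$. There are at most $1+\lambda(kT)\log^2n$ old clusters, and each transient one has weight at most $c^{-O(1)}/\lambda$. Their total weight is therefore negligible from time $(k+1)T$ on. This completes the induction.
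\end{proof}

\begin{lemma}\label{lem:c}
A.a.s.\ condition (S1) does not fail. If the process reaches $s^\dagger$, then a.a.s.\ $x_j\ge\xi_j/K$ all the way to $s_*$.
\end{lemma}

\begin{proof}
Only the lower bound on $x_j$ is new. Use the induction hypothesis with $K^{1/4}$ in place of $K$. Lemma~\ref{lem:persist}, applied to $A_j$ at time $s_j$, gives the bound up to $2T$.

Let $s'\le s^\dagger-T$ be a grid point, and put $v=K^{-1/4}\xi_j(s')\le u_{j-1}(s')$. By Lemma~\ref{lem:persist}, the clusters that contain the vertices of $U_{j-1}(s')$ have weight at least $3v/4$ at time $s'+T$. Each of them is $A_j$, or lies in $U$, or is transient. The transient ones have negligible weight, by the count of old clusters above. Also $u\le\theta\xi_j=o(v)$. Hence $x_j(s'+T)\ge v/2$. A second use of Lemma~\ref{lem:persist} gives $x_j\ge v/4$ from then until $s_*$.

The failure probabilities sum to $o(1)$ over the grid. This covers all times, because $\xi_j=1$ on $[s^\dagger,s_*]$ if $s^\dagger<s_*$.
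\end{proof}

\subsection{Early phase: seeding the next giant}

We now show that the upper bound on creation in Lemma~\ref{lem:type} has the right order.

\begin{lemma}\label{lem:seed}
Let $s'$ be a time with $\lambda(s')\ge c^{-1/4}/(\zeta_j\zeta_{j+1})$, and put $s^{(\ell)}=s'+\ell+\frac13\log(1/\xi_\ell(s'))$. With probability $1-O(1/K)$, either the process stops by time $s^{(j)}$, or there is a collection of $\lesssim\lambda(s')\Phi_{j+1}$ clusters, of total weight $\gtrsim\Phi_{j+1}$, that enter $U$ during $[s',s^{(j)}]$.
\end{lemma}

\begin{proof}
The interval has length $O(\omega)$, so the $\xi_i$ and $\Phi_i$ vary on it by bounded factors. For $\ell=1,\dots,j$ we will \emph{tag} some clusters of type $[\ell-1]$ as they are rejected by $A_\ell$ during $[s',s^{(\ell)}]$. Their total weight will be $\gtrsim\Phi_{\ell+1}$, and their number $\lesssim\lambda(s')\Phi_{\ell+1}$. The case $\ell=j$ is the lemma. Each exceptional event below has probability $O(1/K)$.

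Call a cluster of type $[\ell-1]$ \emph{typical} if $K^{-C}\le y_B\xi_\ell\le K^{14}$ and at most half of it is exposed. We claim that for a suitable constant $C$,
\begin{equation}\label{eq:typ}
\int_{s'}^{s^{(\ell)}}\sum_{B\text{ typical}}w_By_B\,ds\gtrsim\Phi_\ell/\xi_\ell .
\end{equation}
For $\ell=1$ this follows from the last part of Lemma~\ref{lem:kappa} and Markov's inequality.

Let $\ell\ge2$ and write $\chi=\chi_{[\ell-1]}$. Insert into a set $X$ the clusters tagged in the previous step. They have total weight at least some deterministic $v$ with $\Phi_\ell\lesssim v\le\Phi_\ell$. Delete a cluster of $X$ when it stops having type $[\ell-1]$. For this it must meet some $A_i$ with $i\ge\ell$, or a cluster in $U$, or a transient cluster whose type is not contained in $[\ell-1]$. These have total weight $\lesssim\xi_\ell$. So weight is deleted at rate $\lesssim\xi_\ell\chi$.

By Markov's inequality, for a suitable $C'$, at most $v/4$ is deleted before $\int\chi\,ds$ reaches $v/(K^{C'}\xi_\ell)$. If the integral never reaches that value, Lemma~\ref{lem:persist} gives $w_X\ge v/2$ throughout $[s^{(\ell)}-1,s^{(\ell)}]$. On that interval $\lambda=\Theta(\lambda(s')/\xi_\ell)$, and $X$ consists of $\lesssim\lambda(s')\Phi_\ell$ clusters. The Cauchy--Schwarz inequality gives
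\[
\chi\ge\sum_{B\subseteq X}w_By_B\gtrsim\frac{\lambda v^2}{\lambda(s')\Phi_\ell}\gtrsim\frac{\Phi_\ell}{\xi_\ell}.
\]
So $\int\chi\,ds\gtrsim\Phi_\ell/\xi_\ell$ in either case. Clusters with $y_B\xi_\ell<K^{-C}$ contribute at most $K^{-C}r_{[\ell-1]}/\xi_\ell$ to $\chi$, and $r_{[\ell-1]}\lesssim\Phi_\ell$. The other atypical clusters contribute negligibly. Taking $C$ large proves~\eqref{eq:typ}.

A typical cluster meets $A_\ell$ at rate $y_Bx_\ell$. By~\eqref{eq:plow}, it is then rejected with probability $\gtrsim c\xi_\ell$. By~\eqref{eq:typ}, the compensator of the weight rejected in this way reaches a value $\gtrsim c\xi_\ell\Phi_\ell=\Phi_{\ell+1}$. Each typical cluster has
\[
\frac1{\lambda(s')}\lesssim w_B\lesssim\frac1{\lambda(s')\xi_\ell}\le c^{1/4}\Phi_{\ell+1}.
\]
The upper bound and Chebyshev's inequality show that the rejected weight is itself $\gtrsim\Phi_{\ell+1}$. Tag these clusters until that much weight has been tagged. The lower bound on $w_B$ gives the bound on their number.
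\end{proof}

For $j=1$ put $s^\circ=s^\dagger$. For $j\ge2$ let $s^\circ$ be the time at which $\xi_j=K^{-C_0}$, or $s_*$ if that is earlier. Here $C_0$ is a large constant depending on $j$. In both cases $T\ll s^\circ\le s^\dagger$.

\begin{lemma}\label{lem:early}
A.a.s.\ $u\lesssim\xi_{j+1}$ on $[s_j,s^\circ]$, and $u\gtrsim\xi_{j+1}$ on $[s_{j+1}-2,s^\circ]$. Moreover, Proposition~\ref{prop}(a) holds for $j+1$.
\end{lemma}

\begin{proof}
Put $Z=u/x_j$, which is zero at $s_j$. Absorption of non-rivals of $A_j$ is handled as in~\eqref{eq:Z}. Absorption of transient rivals of $A_j$ adds at most $Z\sum_{S\ni j}\chi_S$ to the drift. If such an $S$ has level $\ell$, then $\chi_S\lesssim\Phi_\ell\,c\xi_j^2/\xi_\ell^2\le c\xi_j$. So the drift of $Z$ is at most
\[
eZ+K^Cc\Phi_j,\qquad\text{where }e\lesssim c\xi_j+\lambda^{-1/2}/\xi_j .
\]
The choice of $s^\circ$ makes $\int_{s_j}^{s^\circ}e\,ds=o(1)$. The maximal inequality, applied up to each grid point and up to $s^\circ$, gives $Z\lesssim sc\Phi_j$. Thus $u\lesssim s\Phi_{j+1}=\xi_{j+1}$. In particular, a.a.s.\ the process does not stop before $s^\circ$.

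Write $\zeta=\zeta_{j+1}$, and apply Lemma~\ref{lem:seed} with $\lambda(s')=c^{-1/4}/(\zeta_j\zeta)$. Then $\lambda(s^{(j)})=O(\zeta^{-2})$, so $s^{(j)}<s_{j+1}-2$. By Lemma~\ref{lem:persist}, from time $s^{(j)}$ on, $U$ contains a union $X$ of at most $N$ clusters, where
\begin{equation}\label{eq:X}
w_X\gtrsim\zeta,\qquad N\lesssim c^{-1/4}/\zeta_j=c^{1/4}\zeta^{-1/2}.
\end{equation}
This gives the lower bound on $u$ up to time $2T$.

A grid interval ending at $s\le s^\circ$ contains $\gtrsim s$ disjoint intervals of the kind in Lemma~\ref{lem:seed}. By Markov's inequality, with probability $1-O(1/K)$ at least half of them succeed. So weight $\gtrsim s\Phi_{j+1}=\xi_{j+1}$ enters $U$, and it persists by Lemma~\ref{lem:persist}. A union bound over the grid completes the lower bound.

It remains to prove~(a). Up to $s_{j+1}$, the clusters other than $A_1,\dots,A_j$ satisfy $\sum w_By_B\lesssim1+\lambda\zeta^2$ and $\max w_B\lesssim\lambda^{-1/2}+\zeta$. As in~\eqref{eq:rate}, rejections between them occur at rate $\lesssim c(1+\lambda^2\zeta^5)\le2c$. Since $s_{j+1}=O(\omega)$, a.a.s.\ there are none.

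Now we sprinkle. Split the clusters of $X$ at time $s_{j+1}-2$ into two classes, each with at least a third of the vertices. The probability that no pair between the classes rings in the next unit of time is $\exp(-\Omega(\lambda w_X^2))$, and $\lambda w_X^2\gtrsim\zeta^{-1/2}$. By~\eqref{eq:X}, this beats the $2^N$ possible splits. Hence at time $s_{j+1}-1$ a single cluster contains at least a third of those vertices. Its weight stays $\gtrsim\zeta$ until $s_{j+1}$. During this period transient clusters have weight $\lesssim\lambda^{-1/2}=O(\zeta^{5/4})$. So the largest cluster other than $A_1,\dots,A_j$ lies in $U$, and its weight is within a factor $K^C$ of $\xi_{j+1}$. Since $\eta$ is arbitrary, (a) follows.
\end{proof}

\subsection{Late phase: the replicator equation}

Suppose that $j\ge2$ and $s^\circ<s^\dagger$. On $[s^\circ,s^\dagger]$ we have $x_i\gtrsim1$ and $1-x_i\gtrsim1$ for all $i\le j$. We now compute drifts precisely, in the manner of the differential equation method~\cite{Wor}. Define
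\[
\nu=\frac{3cg}{\eps n}\sum_{P\text{ piece}}w_Py_P^2=(12+o(1))c\kappa,\qquad \tau(s)=\int_{s^\circ}^s\nu .
\]
By Lemma~\ref{lem:kappa} and Markov's inequality, a.a.s.
\begin{equation}\label{eq:clock}
\tau(s)=12c(s-s^\circ)+o(c\log n)\qquad\text{uniformly in }s.
\end{equation}
Let $f$ and $\bar f$ be as in~\eqref{eq:rep}, with the sum taken over $k\le j$.

\begin{lemma}\label{lem:ode}
A.a.s., uniformly on $[s^\circ,s^\dagger]$, we have $\sum_{i\le j}x_i=1-O(\theta)$ and
\begin{equation}\label{eq:ode}
\log x_i(s)=\gamma_i(s)+o(1),\qquad\text{where }\ \gamma_i(s)=\log x_i(s^\circ)+\int_{s^\circ}^s\big(\bar f-f(x_i)\big)\,d\tau .
\end{equation}
Moreover, $\xi_{j+1}\lesssim u\lesssim\xi_{j+1}/\theta$.
\end{lemma}

\begin{proof}
Write $\Err$ for any quantity with $|\Err|\lesssim c\theta$. Its integral up to $s_*$ is $o(1)$. For $k\le j$, write $r_k=r_{\{k\}}$ and $\chi_k=\chi_{\{k\}}$. By Lemmas~\ref{lem:size} and~\ref{lem:type}, we have $\nu,r_k,\chi_k\lesssim c$, while $r_S$ and $\chi_S$ are $\Err$ for every other nonempty type. With (S2), this gives the first claim.

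Without rejections, the arrival of pieces in $\Gamma$ would give no weight any drift. By~\eqref{eq:pex}, $A_i$ rejects weight from pieces at rate $\nu x_i^3+\Err$, and this weight acquires type $\{i\}$. A cluster $B$ of type $\{k\}$ meets $A_i$, for $i\ne k$, at rate $y_Bx_i$, and is rejected with probability $\lesssim c$. Its meetings with $U$ and with other types inside $\Gamma$ contribute only $\Err$. Therefore
\begin{align*}
\text{drift of }\log x_i&=\sum_{k\ne i}\chi_k-\nu x_i^2+\Err,\\
\text{drift of }r_k&=\nu x_k^3-(1-x_k)\chi_k+\Err .
\end{align*}
So $r_k/(1-x_k)$, which is $o(1)$, has drift $\nu x_kf(x_k)-\chi_k+\Err$. By $(\ast)$,
\begin{equation}\label{eq:chi}
\int_{s^\circ}^s\chi_k=\int_{s^\circ}^sx_kf(x_k)\,d\tau+o(1).
\end{equation}
Since $xf(x)+x^2=f(x)$, this gives~\eqref{eq:ode}.

Clusters of type $\{k\}$ have no rivals in $U$. So the drift of $u$ is $u(\sum_k\chi_k+\Err)+\phi$, where the creation rate $\phi$ satisfies $0\le\phi\lesssim c^j$. Also $u\ge c^{O(1)}$ by Lemmas~\ref{lem:early} and~\ref{lem:persist}. The drift of $\log u$ is at least $\sum_k\chi_k+\Err$, and the drift of $\log(u+c^{j-1}/\theta)$ is at most $\sum_k\chi_k+\Err$. By Lemma~\ref{lem:early}, $c^{j-1}\lesssim u(s^\circ)\lesssim c^{j-1}$. Hence $(\ast)$ and~\eqref{eq:chi} give
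\begin{equation}\label{eq:u}
c^{j-1}\exp\int\bar f\,d\tau\ \lesssim\ u\ \lesssim\ \theta^{-1}c^{j-1}\exp\int\bar f\,d\tau .
\end{equation}

An index that minimizes $\gamma_i$ has $x_i\le1/j+o(1)$, and one that maximizes it has $x_i\ge1/j-o(1)$. So, with respect to $\tau$, the derivative of $\min_i\gamma_i$ is at least $\bar f-f(1/j)-o(1)$. The derivative of $\max_i\gamma_i$ is at most $\bar f-f(1/j)+o(1)$. Both functions are $O(\log K)$. By~\eqref{eq:clock},
\[
\int_{s^\circ}^s\bar f\,d\tau=\frac{12c(s-s^\circ)}{j(j-1)}+O(\log K).
\]
Finally, the definition of $\xi_j$ gives $c(\sigma_j-s^\circ)=O(\log K)$. So the left side of~\eqref{eq:u} is within a factor $K^C$ of $\xi_{j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Lemmas~\ref{lem:early} and~\ref{lem:ode} give $u\lesssim\xi_{j+1}/\theta\le\theta^2\xi_j$, so (S2) does not fail. With Lemmas~\ref{lem:norival} and~\ref{lem:c}, a.a.s.\ the process reaches $s^\dagger$, and (c) holds for $j$. Lemma~\ref{lem:early} gives (a) for $j+1$.

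On $[s_{j+1},s^\dagger]$ we have $\xi_{j+1}\lesssim u\lesssim\xi_{j+1}/\theta$. If $s^\dagger<s_*$, then on $[s^\dagger,s_*]$ we have $\theta^3\le\xi_{j+1}\le1$, and $\theta^3\lesssim u\le1$ by Lemma~\ref{lem:persist}. So $u$ is always within a factor $\theta^{-4}=c^{-4\sqrt\eta}$ of $\xi_{j+1}$. Since $\eta$ is arbitrary, (b) holds for $j+1$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

Take $j=m$, where $m=2$ in part~(a). By~\eqref{eq:xi2} and the definition of $\xi_{m+1}$, the value $\xi_{m+1}(s_*)$ is at most a fixed positive power of $c$. For small $\eta$ we therefore have $s^\circ<s^\dagger=s_*$. So Lemma~\ref{lem:ode} applies up to $s_*$.

Suppose first that $m=2$. At time $s^\circ$ we have $x_2\le K^{1-C_0}$ and $cs^\circ=K^{-C_0}$. Thus $x_1(s^\circ)=1-o(1)$ and $\tau(s_*)\sim4c\log n$. By Lemma~\ref{lem:ode}, the function $x=e^{\gamma_1}=x_1+o(1)$ satisfies
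\[
\frac{dx}{d\tau}=x\Big(\frac{x_2^3}{1-x_2}-x_1^2\Big)=(1-x)^3-x^3+o(1).
\]
The derivative of $(1-x)^3-x^3$ is at most $-3/2$. So $x$ stays within $o(1)$ of the exact solution, however large $\tau$ is. For that solution, $\rho=2x-1$ satisfies $\rho'=-(3\rho+\rho^3)/2$ and $\rho(0)=1$. Hence
\[
\rho^2=\frac3{4e^{3\tau}-1}.
\]
In part~(a), $\tau(s_*)\to4a$. In part~(b), $\tau(s_*)\to\infty$. In both cases $x_1(s_*)$ and $x_2(s_*)$ tend to the fractions in the theorem.

Now let $m\ge3$, and put $\Lambda=\max_i\gamma_i-\min_i\gamma_i$. Initially $\Lambda=O(\log K)=O(\eta\omega)$. Fix $\delta\in(0,1]$. While $\Lambda\ge\delta$, equation~\eqref{eq:ode} shows that $\Lambda$ decreases, with respect to $\tau$, at a rate bounded below in terms of $\delta$ and $m$. Using this first with $\delta=1$, we see that $\Lambda\le\delta$ once $\tau\ge O(\eta\omega)+O_\delta(1)$. By \eqref{eq:xi2} and~\eqref{eq:clock},
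\[
\tau(s_*)\ge12c(s_*-\sigma_m)-o(\omega)=\big(4(b-b_{m-1})+o(1)\big)\omega .
\]
For small $\eta$ this is enough, and so $x_i(s_*)=1/m+o(1)$ for all $i\le m$.

Finally, $h\log(1/\eps(s_*))=cn(T+2\log\Delta)=o(n)$. By Lemma~\ref{lem:urn}, each $A_i$ ends with at least $(x_i(s_*)-o(1))n$ vertices. The leaders never merge, and their weights at $s_*$ sum to $1-o(1)$. So these lower bounds are asymptotically equalities, and all other clusters together have $o(n)$ vertices. The values of $M$ follow from $M=\sum_i\binom{L_i}2$. \qed

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} excludes the critical values $b=b_m$ with $m\ge2$. There we expect $m$ equal giants and a smaller one, with sizes on a trajectory of~\eqref{eq:rep}. Locating this window would require the seeding rate up to a constant factor, whereas we determine it up to a factor $c^{o(1)}$.

Our induction treats a fixed number of giants, so it does not reach $h=\Theta(n)$. Since $b_m\sim m^4/16$, a formal extrapolation suggests that $n/3$ disjoint forbidden triples give a largest component of order $n(\log\log n/\log n)^{1/4}$. We have not proved this. It would also be interesting to know how the thresholds move when $\Delta$ is a positive power of $n$.

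\end{document}
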